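\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\TV}{\mathrm{TV}}

\title{A SHORT PROOF OF THE FILL--SCHOOLFIELD FORMULA\\
FOR MARKOV CHAINS ON WREATH PRODUCTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fill and Schoolfield expressed the $L^2$ distance to stationarity for a
large class of Markov chains on $G \wr S_n$ through the corresponding
distances for random walks on smaller symmetric groups.  We obtain their
formula by multiplying out one product and applying Pythagoras' theorem.
M\"obius inversion and reversibility are not needed, and the symmetry
hypothesis of the original theorem can be dropped.  The same lines give the
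companion formula for $(G \wr S_n)/(S_r \times S_{n-r})$, whose original
statement turns out to need a correction.
\end{abstract}

{\small\noindent
\emph{AMS subject classifications.} Primary 60J10; secondary 60B15, 20E22.\\
\emph{Key words and phrases.} Markov chain, $L^2$ distance, wreath product,
homogeneous space, Bernoulli--Laplace diffusion, orthogonal expansion.}

\section{Introduction and Summary.}\label{sec1}

The main theorem of Fill and Schoolfield (2001) writes a squared $L^2$ norm
as a sum of nonnegative terms indexed by the subsets of
$[n] := \{1,\ldots,n\}$.  A formula of this shape suggests an orthogonal
decomposition.  We show that there is one, and that it can be read off from
the definition of the chain.  The resulting proof takes a few lines and
relies on no earlier result.  We refer to the paper of Fill and Schoolfield
as FS; all statements about it, and all numbers, refer to the arXiv version
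of June 2000.

\subsection{Markov Chains on $G \wr S_n$.}\label{sec1.1}

A row of $n$ distinct cards lies on a table, and each card carries a label
from a finite set~$G$.  One step of the chain selects a random set of
positions, rearranges the cards in these positions, and \emph{refreshes}
their labels, that is, replaces them by independent samples from a fixed
distribution~$P$.  The set and the rearrangement may have any joint law.
The basic example is \emph{random transpositions}:
\begin{equation}\label{rt}
\text{apply $(i\ j)$ and refresh $\{i,j\}$, with $i,j$ independent and
uniform on $[n]$,}
\end{equation}
where $(i\ i)$ is the identity~$e$.

Without labels, this example was analyzed by Diaconis and Shahshahani
(1981); see also Theorem~5 in Chapter~3D of Diaconis (1988) and its proof.
We need their bound only for the application in Corollary~\ref{cor-rt}.
The norms are defined in Section~\ref{sec1.3}.

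\begin{theorem}\label{DS}
Let $Q$ be the law of the permutation in~\eqref{rt}, and let $U$ be uniform
on~$S_n$.  For some absolute constant~$a$, we have
$\frac12\|Q^{*k}-U\|_2 \le a e^{-2c}$ whenever $c>0$ and
$k \ge \frac12 n\log n + cn$.
\end{theorem}

Schoolfield (2000a) added uniformly distributed labels, using the
representations of $G \wr S_n$.  Theorem~2.3 of FS then treated every~$P$
and every symmetric shuffling rule by means of an exact formula.  Its proof,
the only one we know of in the literature, has four parts.  Detailed balance
is verified.  M\"obius inversion gives the joint law of the permutation and
the set of positions refreshed so far.  The resulting alternating double sum
is rearranged and evaluated to give the transition probabilities.  Finally,
reversibility converts the return probability at time~$2k$ into the $L^2$
distance at time~$k$.

In Section~\ref{sec2} we prove the same formula as Theorem~\ref{main}.
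Given the shuffles, the density of the labels is a product with one factor
$1+\phi_i$ for each position never refreshed, where the $\phi_i$ are
independent and centered.  Multiplying out replaces the second and third
parts of the original proof.  The terms obtained are orthogonal, and this
replaces the first and fourth.  In particular, the shuffling rule need not
be symmetric.

The orthogonality of products of independent centered variables is
classical; it underlies the Walsh expansion and the decomposition of
Hoeffding (1948).  Related ideas are also familiar for lamplighter walks.
Closest to our argument is Section~3 of Scarabotti and Tolli (2008), where
the characters of $\mathbb{Z}_2^n$ split the lamplighter operator into walks
killed outside subsets of the base graph, which are then diagonalized.
Killed walks play a similar part in Lehner, Neuhauser and Woess (2008).
Peres and Revelle (2004) relate uniform mixing to an exponential moment of
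the number of unvisited sites, and Miller and Peres (2012, Proposition~3.2)
compute the $L^2$ norm for fair binary labels from two independent copies of
the unvisited set.  Our argument uses a single centered indicator at each
position, whatever $G$ and $P$ may be, and needs no basis, no
diagonalization, and no second copy of the chain.

Like the method of FS, ours requires new labels to be drawn independently.
It does not cover the paired-shuffles walk that they mention.

\subsection{Markov Chains on $(G \wr S_n)/(S_r \times S_{n-r})$.}
\label{sec1.2}

In the second model, $n$ labeled balls are divided between two racks of
sizes $r$ and $n-r$, and we record only the labels and the set of balls on
the first rack.  Rule~\eqref{rt} now picks two balls, exchanges them, and
refreshes their labels.  For fair binary labels this is the signed
Bernoulli--Laplace model of Schoolfield (2000b), which builds on Diaconis
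and Shahshahani (1987).

Theorem~3.3 of FS is the exact formula for this setting.  In
Section~\ref{sec3} we derive it by the same argument.  One correction is
necessary: FS attach two different sets of indices to a step, and their
formula can fail when the two differ.  Theorem~\ref{hom} gives the exact
distance whichever set is refreshed, and is their statement when the sets
agree.  Section~\ref{sec3.3} contains a counterexample to the uncorrected
statement.

\subsection{Distances Between Probability Measures.}\label{sec1.3}

Let $\nu$ and $R$ be probability measures on a finite set, with $R$
everywhere positive.  Put
\[
\|\nu-R\|_{\TV} := \tfrac12\sum_z |\nu(z)-R(z)|, \qquad
\|\nu-R\|_2^2 := \sum_z \frac{(\nu(z)-R(z))^2}{R(z)} .
\]
By Cauchy--Schwarz, $\|\nu-R\|_{\TV} \le \frac12\|\nu-R\|_2$.  Expanding the
square gives
\begin{equation}\label{square}
1+\|\nu-R\|_2^2 \;=\; \sum_z \frac{\nu(z)^2}{R(z)} .
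\end{equation}

\section{Markov Chains on $G \wr S_n$.}\label{sec2}

Labels are never multiplied, so $G$ may be any finite set, and $G \wr S_n$
will mean the set $G^n \times S_n$.

\subsection{The Class of Chains.}\label{sec2.1}

Let $P$ be a probability measure on~$G$ with masses $p_g>0$, and let $P^n$
be the product measure on~$G^n$.  A \emph{move} is a pair $(\pi,I)$ with
$\pi\in S_n$ and $I\subseteq[n]$.  It is an \emph{augmented permutation} if
$\pi$ fixes every point outside~$I$.  (FS record the same information as
$\pi$ together with the set of fixed points of $\pi$ in~$I$.)

Let $\widehat Q$ be any probability measure on augmented permutations, and
let $(\xi_1,I_1),(\xi_2,I_2),\ldots$ be independent with law~$\widehat Q$.
Set
\[
Y_k := \xi_k\cdots\xi_1, \qquad H_k := I_1\cup\cdots\cup I_k ,
\]
with $Y_0=e$ and $H_0=\emptyset$.  Start the labels at any
$X_0=\vec x_0=(\chi_1,\ldots,\chi_n)\in G^n$, and obtain $X_k$ from
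$X_{k-1}$ by replacing the entries indexed by $I_k$ with samples from~$P$,
independent of one another and of everything else.  The chain is
$W_k:=(X_k;Y_k)$, and $\bP$ denotes its transition matrix.  Each move
preserves the measure
\[
\bP^\infty(\vec x;\pi) := P^n(\vec x)/n!,
\]
which is therefore stationary.  FS assume in addition that
$\widehat Q(\pi,I)=\widehat Q(\pi^{-1},I)$ and that the walk $(Y_k)$ is
ergodic.  We assume neither.

\subsection{Convergence to Stationarity: Main Result.}\label{sec2.2}

For $J\subseteq[n]$, define
\begin{equation}\label{mu}
\mu_n(J) := \PP(I_1\subseteq J), \qquad
w(J) := \prod_{i\notin J}\Bigl(\frac1{p_{\chi_i}}-1\Bigr),
\end{equation}
and let $Q_J$ be the conditional law of $\xi_1$ given $I_1\subseteq J$.  (If
$\mu_n(J)=0$, take $Q_J$ to be the point mass at~$e$; we use $0^0=1$.)  This
law is carried by the group of the $|J|!$ permutations that fix every point
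outside~$J$.  With $U_J$ the uniform measure on that group, define
\begin{equation}\label{d}
d_k(J) := \|Q_J^{*k}-U_J\|_2^2 .
\end{equation}
This is the quantity $d_k(J)$ of FS.  The factor $|J|!$ displayed in their
definition accompanies an unweighted sum of squares, as their proof shows,
and is here part of the norm.

\medskip
\emph{Example.}  For rule~\eqref{rt} and nonempty $J$, conditioning on
$I_1\subseteq J$ makes $i$ and $j$ independent and uniform on~$J$.  Thus
$\mu_n(J)=(|J|/n)^2$, and $Q_J$ is the random transpositions measure on the
cards in~$J$.
\medskip

The following is Theorem~2.3 of FS, now for arbitrary~$\widehat Q$.

\begin{theorem}\label{main}
For the chain of Section~\ref{sec2.1} and every $k\ge0$,
\begin{align*}
4\,\|\bP^k((\vec x_0;e),\cdot)-\bP^\infty\|_{\TV}^2
&\;\le\; \|\bP^k((\vec x_0;e),\cdot)-\bP^\infty\|_2^2\\
&\;=\; \sum_{J\subseteq[n]}\frac{n!}{|J|!}\,w(J)\,\mu_n(J)^{2k}\,d_k(J)
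 \;+\; \sum_{J\subsetneq[n]}\frac{n!}{|J|!}\,w(J)\,\mu_n(J)^{2k}.
\end{align*}
\end{theorem}

\begin{proof}
The inequality was noted in Section~\ref{sec1.3}.  For the equality, define
functions on $G^n$ by
\[
\phi_i(\vec x) := \frac{\II(x_i=\chi_i)}{p_{\chi_i}}-1, \qquad
\Phi_J := \prod_{i\notin J}\phi_i .
\]
Under $P^n$ the $\phi_i$ are independent, with mean~$0$ and variance
$1/p_{\chi_i}-1$.  Hence the $\Phi_J$ are orthogonal in $L^2(P^n)$, with
squared norms~$w(J)$.

Given the moves, the entries of $X_k$ are independent: the $i$th has law $P$
if $i\in H_k$ and equals $\chi_i$ otherwise.  So the conditional density of
$X_k$ with respect to $P^n$ is
\[
\prod_{i\notin H_k}(1+\phi_i) \;=\; \sum_{J\supseteq H_k}\Phi_J .
\]
Multiplying by $\II(Y_k=\pi)$ and averaging over the moves, we get
\begin{equation}\label{density}
\frac{\PP(W_k=(\vec x;\pi))}{P^n(\vec x)}
\;=\; \sum_{J\subseteq[n]}\PP(H_k\subseteq J,\ Y_k=\pi)\,\Phi_J(\vec x).
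\end{equation}
By~\eqref{square} and Pythagoras' theorem, applied to~\eqref{density} for
each~$\pi$,
\begin{equation}\label{pyth}
1+\|\bP^k((\vec x_0;e),\cdot)-\bP^\infty\|_2^2
\;=\; n!\sum_{J\subseteq[n]} w(J)\sum_{\pi}\PP(H_k\subseteq J,\ Y_k=\pi)^2 .
\end{equation}
The event $H_k\subseteq J$ says that each of the $k$ independent moves has
$I_\ell\subseteq J$, so
$\PP(H_k\subseteq J,\ Y_k=\pi)=\mu_n(J)^k\,Q_J^{*k}(\pi)$.  Also
$\sum_\pi Q_J^{*k}(\pi)^2=(1+d_k(J))/|J|!$ by~\eqref{square}.  The right
side of~\eqref{pyth} is therefore
\begin{equation}\label{compact}
\sum_{J\subseteq[n]}\frac{n!}{|J|!}\,w(J)\,\mu_n(J)^{2k}\,\bigl(1+d_k(J)\bigr).
\end{equation}
The term for $J=[n]$ is $1+d_k([n])$, and subtracting $1$ gives the theorem.
\end{proof}

Identity~\eqref{density} is equivalent to the expression for the transition
probabilities that FS reach by M\"obius inversion.  They go on to evaluate
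it at the starting state only, which is why they need reversibility.

\subsection{Corollaries.}\label{sec2.3}

The mixing bounds that FS deduce from the formula now hold without symmetry.
We record two, which correspond to their Corollaries~2.5 and~2.8 and are
proved by their estimates.  Assume $|G|\ge2$, and put
$\theta:=1/\min_g p_g-1\ge1$.

\begin{corollary}\label{cor-gen}
Suppose that $\mu_n(J)\le(|J|/n)^m$ for some $m>0$ and all~$J$.  If
$k\ge\frac nm(\log n+\frac12\log\theta+c)$ and $B:=\max_J d_k(J)$, then
\[
1+\|\bP^k((\vec x_0;e),\cdot)-\bP^\infty\|_2^2 \;\le\; (1+B)\exp(e^{-2c}).
\]
\end{corollary}

\begin{proof}
There are at most $n^i/i!$ sets $J$ of size $n-i$.  Each contributes to
\eqref{compact} at most
$n^i\theta^i e^{-2kmi/n}(1+B)\le n^{-i}e^{-2ci}(1+B)$.  Sum over $i\ge0$.
\end{proof}

\begin{corollary}\label{cor-rt}
There is an absolute constant $b$ such that, for rule~\eqref{rt}, $c>0$, and
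$k\ge\frac12n\log n+\frac14n\log\theta+cn$,
\[
\|\bP^k((\vec x_0;e),\cdot)-\bP^\infty\|_2 \;\le\; b e^{-2c}.
\]
\end{corollary}

\begin{proof}
Put $t:=e^{-4c}<1$.  Since $k\ge\frac12j\log j+cj$ for $1\le j\le n$, and
$d_k(\emptyset)=0$, the Example and Theorem~\ref{DS} give $B\le4a^2t$.
Corollary~\ref{cor-gen}, with $m=2$ and with $2c$ in place of~$c$, bounds
the squared distance by $(1+4a^2t)e^t-1\le(2+12a^2)t$.
\end{proof}

\section{Markov Chains on $(G \wr S_n)/(S_r \times S_{n-r})$.}\label{sec3}

We identify this space with $G^n\times\Omega$, where $\Omega$ is the set of
$r$-element subsets of~$[n]$.

\subsection{The Class of Chains.}\label{sec3.1}

Let the moves $(\xi_\ell,I_\ell)$ be independent with an arbitrary common
law; they need no longer be augmented permutations.  Define $X_k$, $H_k$,
$\mu_n(J)$, $w(J)$ and $Q_J$ as in Section~\ref{sec2}, but now let
\[
Y_k := \xi_k\cdots\xi_1([r])\in\Omega .
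\]
The chain $W_k:=(X_k;Y_k)$, with transition matrix $\bP$, starts at
$(\vec x_0;[r])$ and has the stationary distribution
$\bP^\infty(\vec x;y):=P^n(\vec x)/\binom nr$.

In Section~3.1 of FS, a step consists of a permutation $\pi$ and a set $L$
disjoint from the symmetric difference $\pi([r])\bigtriangleup[r]$.  Two
sets are associated with it:
\begin{equation}\label{twosets}
I=\{i:\pi(i)\ne i\}\cup L \qquad\text{and}\qquad
\widetilde I=\bigl(\pi([r])\bigtriangleup[r]\bigr)\cup L\;\subseteq\;I .
\end{equation}
Their definition of the chain refreshes~$I$, whereas their theorem and its
proof use~$\widetilde I$.  Our class contains both the chain with moves
$(\pi,I)$, which are augmented permutations, and the chain with moves
$(\pi,\widetilde I)$.

\subsection{Convergence to Stationarity: Main Result.}\label{sec3.2}

Let $\nu_{k,J}$ be the image of $Q_J^{*k}$ under $\pi\mapsto\pi([r])$.  Put
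\[
\Omega_J := \{y\in\Omega: y\bigtriangleup[r]\subseteq J\}, \qquad
\tilde d_k(J) := |\Omega_J|\sum_{y\in\Omega_J}
\Bigl(\nu_{k,J}(y)-\frac1{|\Omega_J|}\Bigr)^2 .
\]
The set $\Omega_J$ is the state space of the two-rack model for the balls
in~$J$, and $|\Omega_J|=\binom{|J|}{|J\cap[r]|}$.

\begin{theorem}\label{hom}
For the chain of Section~\ref{sec3.1} and $k\ge0$, let
$\Delta_k:=\|\bP^k((\vec x_0;[r]),\cdot)-\bP^\infty\|_2^2$.  The squared
total variation distance is at most $\Delta_k/4$, and
\begin{equation}\label{general}
1+\Delta_k \;=\; \binom nr\sum_{J\subseteq[n]}w(J)\,\mu_n(J)^{2k}
\sum_{y\in\Omega}\nu_{k,J}(y)^2 .
\end{equation}
If $Y_k\bigtriangleup[r]\subseteq H_k$ almost surely, and in particular if
the moves are augmented permutations, then
\begin{equation}\label{FSform}
\Delta_k \;=\;
\sum_{J\subseteq[n]}\frac{\binom nr}{\binom{|J|}{|J\cap[r]|}}\,
 w(J)\,\mu_n(J)^{2k}\,\tilde d_k(J)
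\;+\;\sum_{J\subsetneq[n]}\frac{\binom nr}{\binom{|J|}{|J\cap[r]|}}\,
 w(J)\,\mu_n(J)^{2k}.
\end{equation}
\end{theorem}

\begin{proof}
The only property of $Y_k$ used in deriving \eqref{density}
and~\eqref{pyth} is that the moves determine it.  So \eqref{pyth} holds with
$y\in\Omega$ in place of $\pi$ and $\binom nr$ in place of~$n!$.  By
independence of the moves,
\begin{equation}\label{killed}
\PP(H_k\subseteq J,\ Y_k=y)=\mu_n(J)^k\,\nu_{k,J}(y),
\end{equation}
which gives~\eqref{general}.  If $Y_k\bigtriangleup[r]\subseteq H_k$ and
$\mu_n(J)^k>0$, then \eqref{killed} shows that $\nu_{k,J}$ is carried
by~$\Omega_J$.  Hence
$\sum_y\nu_{k,J}(y)^2=(1+\tilde d_k(J))/|\Omega_J|$ by~\eqref{square}, and
subtracting $1$ from~\eqref{general} gives~\eqref{FSform}.  Finally, if the
moves are augmented permutations, then $\xi_k\cdots\xi_1$ fixes every point
outside~$H_k$, so that $Y_k\bigtriangleup[r]\subseteq H_k$.
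\end{proof}

Thus \eqref{FSform} holds for every chain defined in Section~3.1 of FS.
Their Theorem~3.3 is \eqref{FSform} with $\PP(\widetilde I\subseteq J)$ in
place of $\mu_n(J)=\PP(I\subseteq J)$, and so it holds as printed when
$\widetilde I=I$ almost surely.  If $\widetilde I$ is refreshed instead, then
\eqref{general} always holds, and \eqref{FSform} holds under the inclusion
$Y_k\bigtriangleup[r]\subseteq H_k$, which their proof takes for granted.
The signed Bernoulli--Laplace model is not affected by this issue.  It is
generated by the augmented permutations~\eqref{rt}, and so satisfies
\eqref{FSform} with $\mu_n(J)=(|J|/n)^2$.

\subsection{A Corollary and a Counterexample.}\label{sec3.3}

The two choices in~\eqref{twosets} can be compared directly.

\begin{corollary}\label{mono}
Let $(\xi,I)$ and $(\xi,\widetilde I)$ be random moves with
$\widetilde I\subseteq I$.  Then $\Delta_k$ for the chain generated by the
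first is at most $\Delta_k$ for the chain generated by the second.
\end{corollary}

\begin{proof}
Enlarging $H_k$ while keeping $Y_k$ can only decrease the
probabilities~\eqref{killed}.  By~\eqref{general}, $1+\Delta_k$ is a sum of
their squares with fixed nonnegative weights.
\end{proof}

\emph{Example.}  We show that Theorem~3.3 of FS can fail, under either
choice of the refreshed set, when $\widetilde I\ne I$.  Take $n=3$, $r=1$,
$k=2$, and $P$ uniform on two points, so that $w(J)=1$ for all $J$ and
$\Omega$ may be identified with~$[3]$.  For the step distribution take (1.4)
of FS.  It is realized by $\xi=(i\ j)\kappa$ and $\widetilde I=\{i,j\}$,
where $i$ and $j$ are uniform on~$[3]$, $\kappa$ is uniform on
$\{e,(2\ 3)\}$, and the three are independent.

First refresh~$\widetilde I$.  Then $\mu_n(J)=(|J|/3)^2$.  A step
conditioned on $\widetilde I\subseteq J$ averages the masses at $2$ and~$3$,
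and then applies $(i\ j)$ with $i,j$ uniform on~$J$.  Two such steps from
the point~$1$ give
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
J & \nu_{2,J} & \sum_y\nu_{2,J}(y)^2 & |\Omega_J|\\ \hline
\{1\},\ \{2\},\ \{3\},\ \{2,3\} & (1,0,0) & 1 & 1\\
\{1,2\} & (\frac38,\frac38,\frac14) & \frac{11}{32} & 2\\
\{1,3\} & (\frac38,\frac14,\frac38) & \frac{11}{32} & 2\\
\{1,2,3\} & (\frac{11}{27},\frac8{27},\frac8{27}) & \frac{83}{243} & 3
\end{array}
\]
and so, by~\eqref{general},
\[
\Delta_2 \;=\; 3\Bigl[3\bigl(\tfrac19\bigr)^4
+\bigl(\tfrac49\bigr)^4\bigl(1+\tfrac{11}{32}+\tfrac{11}{32}\bigr)
+\tfrac{83}{243}\Bigr]-1 \;=\; \frac{1467}{6561}.
\]
If $I$ is refreshed instead, $\Delta_2$ is no larger, by
Corollary~\ref{mono}.  In the formula printed in FS, however, the first sum
is nonnegative and the second alone equals
\[
3\Bigl[3\bigl(\tfrac19\bigr)^4
+\bigl(\tfrac49\bigr)^4\bigl(1+\tfrac12+\tfrac12\bigr)\Bigr]
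\;=\; \frac{1545}{6561}.
\]
The discrepancy arises because $\kappa$ moves points outside~$\widetilde I$,
which lets the conditioned chain leave~$\Omega_J$.

\section*{References.}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{1pt}}

\item \textsc{Diaconis, P.} (1988). \emph{Group Representations in
Probability and Statistics.} Institute of Mathematical Statistics, Hayward,
CA.

\item \textsc{Diaconis, P.} and \textsc{Shahshahani, M.} (1981). Generating
a random permutation with random transpositions. \emph{Z. Wahrsch. Verw.
Gebiete} \textbf{57} 159--179.

\item \textsc{Diaconis, P.} and \textsc{Shahshahani, M.} (1987). Time to
reach stationarity in the Bernoulli--Laplace diffusion model. \emph{SIAM J.
Math. Anal.} \textbf{18} 208--218.

\item \textsc{Fill, J.\,A.} and \textsc{Schoolfield, C.\,H., Jr.} (2001).
Mixing times for Markov chains on wreath products and related homogeneous
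spaces. \emph{Electron. J. Probab.} \textbf{6}, no.~11, 1--22.
arXiv:math/0006076.

\item \textsc{Hoeffding, W.} (1948). A class of statistics with
asymptotically normal distribution. \emph{Ann. Math. Statist.} \textbf{19}
293--325.

\item \textsc{Lehner, F.}, \textsc{Neuhauser, M.} and \textsc{Woess, W.}
(2008). On the spectrum of lamplighter groups and percolation clusters.
\emph{Math. Ann.} \textbf{342} 69--89.

\item \textsc{Miller, J.} and \textsc{Peres, Y.} (2012). Uniformity of the
uncovered set of random walk and cutoff for lamplighter chains. \emph{Ann.
Probab.} \textbf{40} 535--577.

\item \textsc{Peres, Y.} and \textsc{Revelle, D.} (2004). Mixing times for
random walks on finite lamplighter groups. \emph{Electron. J. Probab.}
\textbf{9} 825--845.

\item \textsc{Scarabotti, F.} and \textsc{Tolli, F.} (2008). Harmonic
analysis of finite lamplighter random walks. \emph{J. Dyn. Control Syst.}
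\textbf{14} 251--282. arXiv:math/0701603.

\item \textsc{Schoolfield, C.\,H., Jr.} (2000a). Random walks on wreath
products of groups. arXiv:math/0006118.

\item \textsc{Schoolfield, C.\,H., Jr.} (2000b). A signed generalization of
the Bernoulli--Laplace diffusion model. arXiv:math/0006119.

\end{list}

\end{document}
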